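\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of the Haagerup bound for quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friedland, Lai and Lim that the inverse of $x\,{}_2F_1(\frac12,\frac12;3;x^2)$ has negative Taylor coefficients in all odd degrees greater than one, and of the resulting bound $K_G^{\mathbb{H}}\le 1.2168$ for the quaternionic Grothendieck constant. The signs follow by induction from one differential identity, without contour integrals or computer verification. The same induction gives nonpositive coefficients when the parameter $3$ is replaced by any real $\ell\ge 2$. This range is best possible and includes Haagerup's case $\ell=2$.
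\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mathbb{F}$ stand for the real numbers $\mathbb{R}$, the complex numbers $\mathbb{C}$, or the quaternions $\mathbb{H}$. Grothendieck's inequality \cite{Grothendieck}, in the matrix form of \cite{LP}, asserts that
\begin{equation}\label{GI}
\max_{\|x_i\|=\|y_j\|=1}\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}\langle x_i,y_j\rangle\biggr|
\le K\max_{|\varepsilon_i|=|\delta_j|=1}\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}\bar\varepsilon_i\delta_j\biggr|
\end{equation}
for all $M\in\mathbb{F}^{m\times n}$, where $x_i,y_j$ range over $\mathbb{F}^l$, the scalars $\varepsilon_i,\delta_j$ range over $\mathbb{F}$, and $K$ depends only on $\mathbb{F}$. We write $K_G^{\mathbb{F}}$ for the least such $K$. Krivine \cite{Krivine} proved that $K_G^{\mathbb{R}}\le 1.7823$, and Haagerup \cite{Haagerup} adapted his method to obtain $K_G^{\mathbb{C}}\le 1.40491$. The latter bound was slightly improved only recently \cite{HJM}. Friedland, Lai and Lim \cite{FLL} carried the method over to quaternions and proved that $K_G^{\mathbb{H}}\le 1.2168$.

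The difficulty in both \cite{Haagerup} and \cite{FLL} concerns the function
\begin{equation}\label{defpl}
p_\ell(x)=x\,{}_2F_1\bigl(\tfrac12,\tfrac12;\ell;x^2\bigr)=\sum_{k=0}^\infty\frac{(\frac12)_k^2}{(\ell)_k\,k!}\,x^{2k+1},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. One has to show that the Taylor coefficients of $p_\ell^{-1}$ after the first are nonpositive, for $\ell=2$ over $\mathbb{C}$ and for $\ell=3$ over $\mathbb{H}$. Haagerup continues $p_2$ to the upper half plane, expresses each coefficient as a contour integral, and estimates its oscillations. Friedland, Lim and Zhang \cite{FLZ} keep this plan while removing its dependence on the theory of elliptic integrals. The proof for $\ell=3$ in \cite[Theorem~2.26]{FLL}, the only one that we know of, also follows this plan. It needs three monotonicity statements that are verified by computer algebra, and it treats the degrees below $21$ by separate computation. For $\ell=4,5,6$ that paper reports numerical evidence.

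The purpose of this paper is to replace that analysis by an induction. Let $g=p_\ell^{-1}$, $\theta=y\,d/dy$ and $f=g-\theta g$. The desired sign pattern says exactly that $f$ has nonnegative coefficients. We turn the hypergeometric equation into an identity
\[
(\theta-3)(\theta+2\ell-3)f=\Phi(g),
\]
in which each coefficient on the right depends only on earlier coefficients of $f$ and, when $\ell\ge2$, is nonnegative if they are. This proves the sign pattern for every real $\ell\ge 2$, with strict inequalities in the odd degrees for $\ell>2$ (Theorem~\ref{thm:signs}). The pattern fails for $0<\ell<2$. Proving signs through a recursion is an old idea, familiar from Kaluza's theorem on reciprocal series \cite{Kaluza}; our contribution is the identity that makes it work here.

This argument occupies \S\ref{sec:signs}, which can be read on its own. To make the proof of the bound on $K_G^{\mathbb{H}}$ complete, we prove two lemmas on quaternions in \S\ref{sec:quat} and deduce the bound in \S\ref{sec:bound}. These two sections follow the Krivine--Haagerup scheme as it is used in \cite{FLZ,FLL}.

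\section{Quaternions}\label{sec:quat}

\subsection{Notation}
We regard $\mathbb{H}^l$ as a right vector space with the inner product $\langle x,y\rangle=x^*y=\sum_s\bar x_sy_s$. Thus $\langle xa,yb\rangle=\bar a\langle x,y\rangle b$ for $a,b\in\mathbb{H}$, and $\Re\langle x,y\rangle$ is the Euclidean inner product of $\mathbb{R}^{4l}$. Recall that $\Re(ab)=\Re(ba)$. Put $\sign q=q/|q|$ for $q\ne0$ and $\sign 0=0$, and define
\[
p(x)=\frac{9\pi}{32}\,p_3(x)\quad(-1\le x\le1),\qquad P(q)=p(|q|)\sign q\quad(q\in\mathbb{H},\ |q|\le1).
\]

\subsection{The kernel trick}
The first lemma is \cite[Lemma~2.7]{FLL}, the quaternionic form of Krivine's tensor construction.

\begin{lemma}\label{lem:kernel}
Let $a_0,a_1,\dots$ be real numbers with $\sum_k|a_k|=1$. Given finitely many unit vectors $x_i,y_j\in\mathbb{H}^l$, there are $N\in\mathbb{N}$ and unit vectors $u_i,v_j\in\mathbb{H}^N$ such that
\[
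\langle u_i,v_j\rangle=\sum_{k=0}^\infty a_k|\langle x_i,y_j\rangle|^{2k}\langle x_i,y_j\rangle\qquad\text{for all } i,j.
\]
\end{lemma}

\begin{proof}
For $x\in\mathbb{H}^l$ let $r(x)\in\mathbb{R}^{4l^2}$ list the real coordinates of the matrix $xx^*$. Then
\[
r(x)\cdot r(y)=\sum_{s,t}\Re(x_t\bar x_sy_s\bar y_t)=\Re\bigl(\langle x,y\rangle\langle y,x\rangle\bigr)=|\langle x,y\rangle|^2 .
\]
Real numbers commute with quaternions, so the Kronecker products $T_k(x)=r(x)^{\otimes k}\otimes x$ satisfy $\langle T_k(x),T_k(y)\rangle=|\langle x,y\rangle|^{2k}\langle x,y\rangle$. Hence
\[
u_i=\bigoplus_{k\ge0}\sqrt{|a_k|}\,T_k(x_i),\qquad v_j=\bigoplus_{k\ge0}\sign(a_k)\sqrt{|a_k|}\,T_k(y_j)
\]
are unit vectors with the required inner products. The Gram--Schmidt process identifies their span with some $\mathbb{H}^N$.
\end{proof}

\subsection{A Gaussian integral}
The second lemma is \cite[Theorem~2.14]{FLL}; its real part is also a case of \cite[Lemma~2.1]{BOV}. We derive it from the standard representation of $1/|X|$ as a mixture of Gaussians.

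\begin{lemma}\label{lem:gauss}
Let $z\in\mathbb{H}^N$ have independent standard normal real coordinates. For unit vectors $u,v\in\mathbb{H}^N$,
\begin{equation}\label{eq:gauss}
\E\bigl[\,\overline{\sign\langle z,u\rangle}\,\sign\langle z,v\rangle\bigr]=P(\langle u,v\rangle).
\end{equation}
In particular, $p(1)=1$.
\end{lemma}

\begin{proof}
Replacing $v$ by $vq$ with $|q|=1$ multiplies both sides by $q$ on the right. So we may assume that $t=\langle u,v\rangle\in[0,1]$. Put $X=\langle z,u\rangle$ and $Y=\langle z,v\rangle$. For $e,e'\in\{1,\mathrm{i},\mathrm{j},\mathrm{k}\}$ the real coordinates $X_e=\Re\langle z,u\bar e\rangle$ and $Y_{e'}=\Re\langle z,v\bar e'\rangle$ have covariance $\Re(et\bar e')=t\delta_{ee'}$. The same computation applies with $u=v$. Thus the four pairs $(X_e,Y_e)$ are independent copies of a centered Gaussian pair $(\xi,\eta)$ with covariance matrix $\Sigma=\bigl(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\bigr)$.

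For $\alpha,\beta>0$ put $w=e^{-(\alpha\xi^2+\beta\eta^2)/2}$ and $\Delta=(1+\alpha)(1+\beta)-\alpha\beta t^2$. Weighting the law of $(\xi,\eta)$ by $w$ gives $\Delta^{-1/2}$ times the centered Gaussian law with covariance matrix $(I+\Sigma\diag(\alpha,\beta))^{-1}\Sigma$, whose off-diagonal entry is $t/\Delta$. So $\E w=\Delta^{-1/2}$, $\E[\xi w]=\E[\eta w]=0$ and $\E[\xi\eta w]=t\Delta^{-3/2}$. By independence,
\[
\E\bigl[\bar XYe^{-(\alpha|X|^2+\beta|Y|^2)/2}\bigr]=4t\Delta^{-3}.
\]
Now $|X|^{-1}=\int_0^\infty e^{-\alpha|X|^2/2}(2\pi\alpha)^{-1/2}\,d\alpha$, and likewise for $Y$. By Fubini's theorem and the binomial series, the left side of \eqref{eq:gauss} is
\[
\frac{2t}{\pi}\int_0^\infty\!\!\int_0^\infty\frac{d\alpha\,d\beta}{\sqrt{\alpha\beta}\,\Delta^3}
=\frac2\pi\sum_{k=0}^\infty\frac{(3)_k}{k!}\biggl(\int_0^\infty\frac{\alpha^{k-1/2}\,d\alpha}{(1+\alpha)^{k+3}}\biggr)^2t^{2k+1}.
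\]
The beta integral equals $\frac{3\pi}{8}(\frac12)_k/(3)_k$, so the right side is $p(t)$. The choice $u=v$ gives $p(1)=1$.
\end{proof}

\section{The inverse of the function $p_\ell$}\label{sec:signs}

\subsection{A differential identity}
All series in this section may be taken as formal. Fix a real $\ell\ge2$, and put $\mu=2\ell-3\ge1$ and $\theta=y\,d/dy$. To any real series
\begin{equation}\label{defg}
g=y-\sum_{k=1}^\infty\gamma_ky^{2k+1}
\end{equation}
we attach
\[
f=g-\theta g=\sum_{k=1}^\infty2k\gamma_ky^{2k+1},\qquad A=\frac fg,\qquad B=\frac{\theta f}{g},\qquad C=\frac{\theta^2f}{g},
\]
and
\begin{align}
Q&=3(B-3A)+\frac{2B^2}{1-A}-5AB+9A^2-3A^3,\label{defQ}\\
\Phi(g)&=\mu\,(Cf-B\,\theta f)+\mu\,Qf+(\mu-1)Bf.\label{defPhi}
\end{align}
Note that $A,B,C,Q$ are even power series with zero constant term.

\begin{lemma}\label{lem:identity}
If $g=p_\ell^{-1}$, then $(\theta-3)(\theta+\mu)f=\Phi(g)$.
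\end{lemma}

\begin{proof}
In \eqref{defpl}, the ratio of the coefficient of $x^{2k+1}$ to that of $x^{2k-1}$ is $(2k-1)^2/\bigl(2k(2k+1+\mu)\bigr)$. This is the hypergeometric equation
\[
x^2p_\ell''+\mu(xp_\ell'-p_\ell)=x^2(x^2p_\ell''+xp_\ell').
\]
Put $S=1-A=yg'/g$ and observe that $B=-y^2g''/g$. At $x=g(y)$ we have $p_\ell=y$, $xp_\ell'=g/g'=y/S$ and $x^2p_\ell''=-g^2g''/(g')^3=yB/S^3$. The equation becomes
\begin{equation}\label{eq:second}
B+\mu AS^2=g^2(B+S^2).
\end{equation}
The factor $g^2$ has coefficients of both signs, and we remove it by differentiating once more. From the definitions,
\[
\theta g=Sg,\qquad\theta A=-\theta S=B-AS,\qquad\theta B=C-BS.
\]
So applying $\theta$ to \eqref{eq:second} gives
\begin{equation}\label{eq:third}
\theta B+\mu S(1-3A)(B-AS)=g^2(\theta B+2S^2).
\end{equation}
Multiply \eqref{eq:third} by $B+S^2$, use \eqref{eq:second} on the right side, and divide by $S^2$. The result is
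\[
(1-\mu A)\,\theta B=2(B+\mu AS^2)-\mu(1-3A)\Bigl(\frac{B^2}{S}+(1-2A)B-AS^2\Bigr).
\]
Substituting $\theta B=C-BS$ and collecting powers of $B$, we get
\[
(1-\mu A)\,C=3\mu A(1-A)^3+\bigl(3-\mu+(4\mu-1)A-5\mu A^2\bigr)B-\mu\Bigl(1-\frac{2A}{1-A}\Bigr)B^2.
\]
With the terms linear in $A,B,C$ on the left and all others on the right, this reads
\[
C+(\mu-3)B-3\mu A=\mu(AC-B^2)+\mu AQ+(\mu-1)AB.
\]
Multiplication by $g$ gives the lemma.
\end{proof}

\subsection{Signs of the coefficients}
For power series $U,V$ we write $U\succeq V$ if all coefficients of $U-V$ are nonnegative. Such inequalities can be added, and they can be multiplied by any series $W\succeq0$.

\begin{lemma}\label{lem:positive}
Let $g$ be any series of the form \eqref{defg}.
\begin{enumerate}
\item The coefficient of $y^{2k+1}$ in $\Phi(g)$ depends only on $\gamma_1,\dots,\gamma_{k-1}$.
\item If $\gamma_k\ge0$ for all $k$, then $\Phi(g)\succeq6(\mu-1)\gamma_1y^2f$.
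\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series $f,\theta f$ are $O(y^3)$, and $B,C,Q$ are $O(y^2)$. A change of $g$ by $O(y^{2k+1})$ changes the former by $O(y^{2k+1})$ and the latter by $O(y^{2k})$. Hence it changes \eqref{defPhi} by $O(y^{2k+3})$.

(2) We have $\theta f\succeq3f\succeq0$, because $f$ has no terms of degree less than $3$. Also
\[
\frac yg=\sum_{j=0}^\infty\Bigl(\sum_{k=1}^\infty\gamma_ky^{2k}\Bigr)^j\succeq1.
\]
Therefore $B\succeq3A\succeq0$ and $B\succeq(\theta f)/y\succeq6\gamma_1y^2$. It remains to see that the first two terms of \eqref{defPhi} are $\succeq0$. Writing $f=\sum_i f_iy^i$, we have
\[
Cf-B\,\theta f=\frac{f\,\theta^2f-(\theta f)^2}{g}=\frac yg\sum_{i<j}(i-j)^2f_if_j\,y^{i+j-1}\succeq0.
\]
Finally $2B^2/(1-A)\succeq2B^2+2AB^2\succeq6AB+18A^3$, so $Q\succeq0$ by \eqref{defQ}.
\end{proof}

\begin{theorem}\label{thm:signs}
Let $\ell\ge2$ be real and write $p_\ell^{-1}(y)=y-\sum_{k\ge1}\gamma_ky^{2k+1}$. Then $\gamma_k\ge0$ for all $k\ge1$. If $\ell>2$, then $\gamma_k>0$ for all $k\ge1$.
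\end{theorem}

\begin{proof}
By \eqref{defpl}, $\gamma_1=1/(4\ell)>0$. Let $k\ge2$ and assume that $\gamma_1,\dots,\gamma_{k-1}\ge0$. We compare the coefficients of $y^{2k+1}$ in Lemma~\ref{lem:identity}. By Lemma~\ref{lem:positive}(1), on the right side we may replace $g$ by $y-\sum_{j<k}\gamma_jy^{2j+1}$, to which Lemma~\ref{lem:positive}(2) applies. This gives
\[
(2k-2)(2k+1+\mu)\cdot2k\gamma_k\ge6(\mu-1)\gamma_1\cdot(2k-2)\gamma_{k-1}.
\]
Since $\mu-1=2(\ell-2)$, both assertions follow by induction.
\end{proof}

As $p^{-1}(y)=p_3^{-1}\bigl(\frac{32}{9\pi}y\bigr)$, the case $\ell=3$ is \cite[Theorem~2.26]{FLL}:

\begin{corollary}\label{cor:signs}
In the expansion $p^{-1}(y)=\sum_{k\ge0}c_{2k+1}y^{2k+1}$ the leading coefficient is $c_1=32/(9\pi)$, and $c_3,c_5,c_7,\dots$ are all negative.
\end{corollary}

The range of $\ell$ in Theorem~\ref{thm:signs} is best possible. For any $\ell>0$, inverting the first three terms of \eqref{defpl} gives
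\[
\gamma_2=\frac{9}{32\ell(\ell+1)}-\frac{3}{16\ell^2}=\frac{3(\ell-2)}{32\ell^2(\ell+1)},
\]
which is negative when $\ell<2$. As a check on Lemma~\ref{lem:identity}, it yields $(\gamma_1,\gamma_2,\gamma_3)=(\frac18,0,\frac1{1024})$ for $\ell=2$ and $(\frac1{12},\frac1{384},\frac5{4608})$ for $\ell=3$. After rescaling, these are the values listed in \cite{FLZ} and \cite{FLL}.

\section{An upper bound on $K_G^{\mathbb{H}}$}\label{sec:bound}

\subsection{The Haagerup bound}
Since $p$ has positive coefficients and $p(1)=1$, it is an increasing homeomorphism of $[-1,1]$, with $p'>0$ on $(-1,1)$. The function $2p_3(x)-x$ also has positive coefficients, and on $[0,1]$ it increases from $0$ to $64/(9\pi)-1>1$. So there is a unique $x_0\in(0,1)$ with
\begin{equation}\label{defx0}
2p_3(x_0)-x_0=1,\qquad\text{that is,}\qquad p(x_0)=\frac{9\pi(1+x_0)}{64}.
\end{equation}
Put $\rho=p(x_0)\in(0,1)$. As in \cite{FLZ,FLL}, we use Pringsheim's theorem \cite[Theorem~IV.6]{FS}: if a power series with nonnegative coefficients has radius of convergence $R\in(0,\infty)$, then $R$ is a singular point of its sum.

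\begin{proposition}\label{prop:rho}
The series $\sum_kc_{2k+1}y^{2k+1}$ converges to $p^{-1}(y)$ on $(-1,1)$, and $\sum_k|c_{2k+1}|\rho^{2k+1}=1$.
\end{proposition}

\begin{proof}
The function $c_1y-p^{-1}(y)$ is real analytic on $(-1,1)$, and its Taylor coefficients at $0$ are nonnegative by Corollary~\ref{cor:signs}. By Pringsheim's theorem its Taylor series has radius at least $1$, and by the identity theorem the series represents the function on $(-1,1)$. Hence
\begin{equation}\label{eq:majorant}
\sum_{k=0}^\infty|c_{2k+1}|y^{2k+1}=2c_1y-p^{-1}(y),\qquad0\le y<1.
\end{equation}
At $y=\rho$ the right side is $2p_3(x_0)-x_0=1$.
\end{proof}

We can now prove \cite[Theorem~2.28]{FLL}.

\begin{theorem}\label{thm:bound}
With $x_0$ defined by \eqref{defx0},
\[
K_G^{\mathbb{H}}\le\frac{64}{9\pi(1+x_0)}<1.2168.
\]
\end{theorem}

\begin{proof}
Let $x_i,y_j\in\mathbb{H}^l$ be unit vectors and put $q_{ij}=\langle x_i,y_j\rangle$, so that $|q_{ij}|\le1$. By Proposition~\ref{prop:rho} we may apply Lemma~\ref{lem:kernel} with $a_k=c_{2k+1}\rho^{2k+1}$. We obtain unit vectors $u_i,v_j\in\mathbb{H}^N$ with
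\[
\langle u_i,v_j\rangle=p^{-1}(\rho|q_{ij}|)\sign q_{ij},\qquad\text{so that}\qquad P(\langle u_i,v_j\rangle)=\rho\,q_{ij}.
\]
Take $z$ as in Lemma~\ref{lem:gauss}, and set $\varepsilon_i=\sign\langle z,u_i\rangle$ and $\delta_j=\sign\langle z,v_j\rangle$. These are unit quaternions almost surely, and $\E[\bar\varepsilon_i\delta_j]=\rho\,q_{ij}$. For every $M\in\mathbb{H}^{m\times n}$ it follows that
\[
\rho\,\biggl|\sum_{i,j}M_{ij}\langle x_i,y_j\rangle\biggr|=\biggl|\E\sum_{i,j}M_{ij}\bar\varepsilon_i\delta_j\biggr|\le\max_{|\varepsilon_i|=|\delta_j|=1}\biggl|\sum_{i,j}M_{ij}\bar\varepsilon_i\delta_j\biggr|.
\]
This is \eqref{GI} with $K=1/\rho=64/(9\pi(1+x_0))$.

For the decimal value, take $x=0.86024$. The terms of ${}_2F_1(\frac12,\frac12;3;x^2)$ with $k\le12$ add up to less than $1.081205$, the last of them is less than $8\cdot10^{-6}$, and the ratio of consecutive terms is always less than $x^2<3/4$. So the whole sum is less than $1.08123$, and $2p_3(x)-x<1.16246\,x<1$. Thus $x_0>0.86024$, which gives $1/\rho<1.2168$.
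\end{proof}

\subsection{Symmetric and higher rank versions}
Letting $y\to1$ in \eqref{eq:majorant} gives $\sum_k|c_{2k+1}|=64/(9\pi)-1$, so the expansion of $p^{-1}$ holds on all of $[-1,1]$. The proof of the symmetric Grothendieck inequality in \cite[Theorem~3.1]{FLL} uses nothing else about these coefficients. That result therefore no longer depends on computer verification either.

Bri\"et, de Oliveira Filho and Vallentin \cite[\S4]{BOV} bound the real rank-$r$ Grothendieck constant of a bipartite graph by $1/\beta_r$. Here $\beta_r>0$ solves $\sum_k|b_{2k+1}|\beta_r^{2k+1}=1$, and the $b_{2k+1}$ are the Taylor coefficients of the inverse of
\[
\kappa_r\,p_{r/2+1},\qquad\kappa_r=\frac1{p_{r/2+1}(1)}=\frac2r\biggl(\frac{\Gamma((r+1)/2)}{\Gamma(r/2)}\biggr)^2.
\]
For every $r\ge2$, Theorem~\ref{thm:signs} and the proof of Proposition~\ref{prop:rho} put this bound in Haagerup's form: $1/\beta_r=2/(\kappa_r(1+t_r))$, where $t_r$ is the unique solution of $2p_{r/2+1}(t)-t=1$ in $(0,1)$.

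\end{document}
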